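\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}

\begin{document}

\title{On the minimal number of $(\le k)$-facets in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\subset\R^d$ be a set of $n$ points in general position. Aichholzer,
Garc\'ia, Orden and Ramos showed that the number of $(\le k)$-facets of $S$ is
at least $(d+1)\binom{k+d}{d}$ when $k<\lfloor n/(d+1)\rfloor$, and they
expected the restriction on $k$ to be unnecessary. We prove the inequality for
all $k<(n-d)/2$, in every dimension, and we determine all cases of equality.

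The proof rests on a comparison between $S$ and its central projection from a
vertex of the convex hull. The same authors proposed to reach the inequality
through a conjecture on simplicial half-nets. We show that this conjecture is
false in dimension $3$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The $(\le k)$-edges of a planar point set.}

Let $S$ be a finite subset of the plane with no three points on a line. A
$(\le k)$-edge of $S$ is an oriented line through two points of $S$ that has at
most $k$ points of $S$ strictly on its left. The following lower bound was
obtained independently in \cite{AF} and \cite{LVWW}.

\begin{thm}[\'Abrego--Fern\'andez-Merchant 2005,
Lov\'asz--Vesztergombi--Wagner--Welzl 2004]\label{tm:plane}
A set of $n\ge 2k+3$ points in general position in the plane has at least
$3\binom{k+2}{2}$ $(\le k)$-edges.
\end{thm}

The number of convex quadrilaterals spanned by $S$ is, up to a term depending
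only on $n$, a positive linear combination of the numbers of $(\le k)$-edges for
$k<(n-2)/2$. Theorem \ref{tm:plane} therefore gives the lower bound
$\frac38\binom n4-O(n^3)$ for the rectilinear crossing number of the complete
graph. This application needs every $k$ below the middle level.

The subject of this paper is the analog of Theorem \ref{tm:plane} in $\R^d$. It
has been known only for $k$ up to about $n/(d+1)$, which for large $d$ is a small
part of the natural range.

\subsection{Main result.}

A finite set $S\subset\R^d$ with at least $d+1$ points is \emph{in general
position} if any $d+1$ of its points are affinely independent.

\begin{defi}
A \emph{facet} of $S$ is a pair $(A,H)$, where $A$ is a $d$-element subset of $S$
and $H$ is one of the two open half-spaces bounded by the hyperplane $\aff A$.
The \emph{level} of $(A,H)$ is $|H\cap S|$. A facet of level $k$ is a
\emph{$k$-facet}, and a facet of level at most $k$ is a \emph{$(\le k)$-facet}.
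Their numbers are denoted by $e_k(S)$ and $E_k(S)$. We put $E_{-1}=0$.
\end{defi}

Thus the $0$-facets of $S$ correspond to the facets of the polytope $\conv S$. If
$|S|=n$, then the levels of the two facets with a given set $A$ add up to $n-d$.

\begin{thm}[Aichholzer--Garc\'ia--Orden--Ramos 2009]\label{tm:agor}
Let $S\subset\R^d$ be a set of $n\ge(d+1)(k+1)$ points in general position. Then
$E_k(S)\ge(d+1)\binom{k+d}{d}$, and the bound is attained for all such $n$
and $k$.
\end{thm}

The restriction on $k$ comes from the use of a centerpoint in the proof. The
authors of \cite{AGOR09} expected that it could be removed, and left this as an
open problem. Our main result settles it.

\begin{thm}\label{tm:main}
Let $d\ge1$ and $k\ge 0$, and let $S\subset\R^d$ be a set of $n\ge 2k+d+1$ points
in general position. Then
\begin{equation}\label{eq:main}
E_k(S)\ \ge\ (d+1)\binom{k+d}{d}.
\end{equation}
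\end{thm}

The hypothesis says that $k$ lies below the middle level $(n-d)/2$, and for $d=2$
it is the hypothesis of Theorem \ref{tm:plane}. It cannot be weakened to
$n\ge 2k+d$ in general: the vertex set of a convex quadrilateral has $E_1=8<9$.

We can also describe the sets for which \eqref{eq:main} is an equality.

\begin{defi}
The set $S$ is a \emph{$k$-stable simplex} if $\conv(S\setminus T)$ is a
$d$-simplex for every $T\subset S$ with $|T|\le k$.
\end{defi}

\begin{thm}\label{tm:equality}
Under the hypotheses of Theorem \ref{tm:main}, equality holds in \eqref{eq:main}
if and only if $S$ is a $k$-stable simplex. For given $d$, $k$ and
$n\ge 2k+d+1$, such a set exists if and only if $n\ge(d+1)(k+1)$.
\end{thm}

So the range of Theorem \ref{tm:agor} is exactly the range in which the bound is
attained, and for larger $k$ the inequality \eqref{eq:main} is strict. We do not
determine the minimum of $E_k$ for these larger values. Even in the plane, that
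minimum is not known for all $k$.

\subsection{Earlier results.}

The planar inequality goes back to \cite{EHSS}; complete proofs were given in
\cite{AF,LVWW}. It was improved for $k\ge\lfloor n/3\rfloor$ in \cite{AGOR07}.
The paper \cite{AGOR09}, which is the closest to ours, contains Theorem
\ref{tm:agor} and a study of the planar case of equality. It shows in particular
that a planar set attaining the bound has a triangular convex hull, and attains
the bound for all smaller $k$ as well. Theorem \ref{tm:equality} extends both
facts to every dimension.

More recently, Streltsova and Wagner \cite{SW1} generalized the planar theory to
vector configurations in $\R^3$. In \cite{SW2} they found all linear relations
between the face numbers of levels in any dimension. As far as we know, Theorem
\ref{tm:agor} has remained the best result towards \eqref{eq:main} for $d\ge3$.

It was observed in \cite{AGOR09} that the restriction on $k$ could be removed if
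every point set had a \emph{simplicial half-net}, and the existence of such a net
was conjectured there. Our proof takes another route. In the appendix we give a
point set in $\R^3$ that has no simplicial half-net.

We use two classical devices. One is the rotation of a hyperplane about $d-1$
points of the set, which goes back to Lov\'asz \cite{Lov}. The other is the
double counting of facets of subsets, due to Clarkson and Shor \cite{CS}.

\subsection{Definitions.}

By a \emph{vertex} of $S$ we mean a vertex of $\conv S$. Let $d\ge2$, let $S$ be
in general position, and let $v$ be a vertex of $S$.

\begin{defi}
Choose a hyperplane $\Pi$ that strictly separates $v$ from $S\setminus\{v\}$. For
$p\in S\setminus\{v\}$, let $\pi(p)$ be the point where the segment $vp$ meets
$\Pi$. The \emph{projection of $S$ from $v$} is the set
$S/v=\pi(S\setminus\{v\})$ in $\Pi\cong\R^{d-1}$.
\end{defi}

\begin{lemma}\label{lm:projection}
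The set $S/v$ consists of $|S|-1$ points in general position in $\Pi$. The facets
$(A,H)$ of $S$ with $v\in A$ are in a level-preserving bijection with the facets
of $S/v$.
\end{lemma}

\begin{proof}
Any $d$ points of $S\setminus\{v\}$ are affinely independent together with $v$.
Hence their projections are distinct and affinely independent, which proves the
first claim. The bijection sends $(A,H)$ to $(\pi(A\setminus\{v\}),H\cap\Pi)$.
It preserves the level because $p$ and $\pi(p)$ lie on the same side of every
hyperplane through $v$.
\end{proof}

The remaining facets of $S$ are of two kinds.

\begin{defi}
We denote by $a_k(S,v)$ the number of $k$-facets $(A,H)$ of $S$ with $v\in H$,
and by $b_k(S,v)$ the number of $k$-facets $(A,H)$ with $v\notin A\cup H$.
\end{defi}

\begin{lemma}\label{lm:deletion}
For every $k\ge0$,
$$
E_k(S)=E_k(S/v)+E_{k-1}(S\setminus\{v\})+b_k(S,v).
$$
\end{lemma}

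\begin{proof}
By Lemma \ref{lm:projection}, the first term counts the $(\le k)$-facets with
$v\in A$. A facet $(A,H)$ with $v\notin A$ is also a facet of
$S\setminus\{v\}$; let $j$ be its level there. Its level in $S$ is $j+1$ if
$v\in H$, and $j$ otherwise. So it is a $(\le k)$-facet of $S$ exactly when
either $j\le k-1$, or $j=k$ and $v\notin H$. These two cases give the second and
the third term.
\end{proof}

\subsection{The facets that avoid a vertex.}

The main step is to bound the number of facets on a \emph{single} level that
avoid $v$ by the number of facets on \emph{all} lower levels that pass
through $v$.

\begin{thm}\label{tm:key}
Let $d\ge2$ and $k\ge0$. Let $S\subset\R^d$ be a set of $n\ge2k+d+1$ points in
general position, and let $v$ be a vertex of $S$. Then
$$
b_k(S,v)\ \ge\ \frac1d\,E_k(S/v),
\qquad
a_k(S,v)\ \ge\ \frac1d\,E_{k-1}(S/v).
$$
\end{thm}

\subsection{From Theorem \ref{tm:key} to Theorem \ref{tm:main}.}
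\label{subsec:from}

We argue by induction on $d+k$. If $d=1$, then there are two facets on each level
from $0$ to $n-1$. So $E_k(S)=2(k+1)$, as required.

Let $d\ge2$, and let $v$ be any vertex of $S$. Lemma \ref{lm:deletion} and
Theorem \ref{tm:key} give
\begin{equation}\label{eq:rec}
E_k(S)\ \ge\ E_{k-1}(S\setminus\{v\})+\frac{d+1}{d}\,E_k(S/v).
\end{equation}
The set $S/v$ has $n-1\ge 2k+(d-1)+1$ points in $\R^{d-1}$. By the induction
hypothesis,
\begin{equation}\label{eq:proj}
E_k(S/v)\ \ge\ d\binom{k+d-1}{d-1}.
\end{equation}
We also have
\begin{equation}\label{eq:del}
E_{k-1}(S\setminus\{v\})\ \ge\ (d+1)\binom{k+d-1}{d}.
\end{equation}
Indeed, both sides vanish for $k=0$, and for $k\ge1$ the induction hypothesis
applies because $n-1\ge2(k-1)+d+1$. Substituting \eqref{eq:proj} and
\eqref{eq:del} in \eqref{eq:rec}, we obtain
$$
E_k(S)\ \ge\ (d+1)\left[\binom{k+d-1}{d}+\binom{k+d-1}{d-1}\right]
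=(d+1)\binom{k+d}{d}.
$$

\subsection{Proving Theorems \ref{tm:key} and \ref{tm:equality}.}
\label{subsec:plan}

Theorem \ref{tm:key} is proved in Section \ref{sec:rotation}. Theorem
\ref{tm:equality} is proved in Section \ref{sec:equality}, in three steps:
\begin{itemize}
\item a set that attains the bound is a $k$-stable simplex;
\item a $k$-stable simplex attains the bound;
\item among sets with $n\ge 2k+d+1$ points, $k$-stable simplices exist exactly
when $n\ge(d+1)(k+1)$.
\end{itemize}
Section \ref{sec:consequences} contains two consequences, for a single level and
for probability measures.

\section{Rotating a half-space about $d-1$ points}
\label{sec:rotation}

Throughout this section $S$, $v$ and $k$ are as in Theorem \ref{tm:key}.

\subsection{The levels in a pencil.}

\begin{lemma}\label{lm:rotation}
Let $B\subset S\setminus\{v\}$ have $d-1$ elements, and let $(B\cup\{v\},H)$ be a
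facet of $S$ of level $j$.
\begin{enumerate}
\item If $j\le k$, then $S$ has a $k$-facet $(A,H')$ with $B\subset A$ and
$v\notin A\cup H'$.
\item If $j\le k-1$, then $S$ has a $k$-facet $(A,H')$ with $B\subset A$ and
$v\in H'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a surjective affine map $\R^d\to\R^2$ whose fiber over the origin is
$\aff B$. By general position, the images of the points of $S\setminus B$ are
pairwise linearly independent. For a point outside $\aff B$, call the polar angle
of its image simply its \emph{angle}. We choose the polar coordinates so that $v$
has angle $0$ and $H$ consists of the points with angle in $(0,\pi)$.

Let $H_\theta$ be the open half-space of points with angle in
$(\theta,\theta+\pi)$ modulo $2\pi$, and put
$$
N(\theta)=|H_\theta\cap S|.
$$
Call $\theta$ \emph{critical} if the boundary of $H_\theta$ contains a point of
$S\setminus B$. This point $p$ is then unique, and $(B\cup\{p\},H_\theta)$ is a
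facet of level $N(\theta)$. The function $N$ is constant between consecutive
critical values. When $\theta$ passes a critical value, the point $p$ enters or
leaves $H_\theta$, and no other point does. Hence the values of $N$ on the two
adjacent intervals differ by $1$, and the value at the critical point is the
smaller of the two.

For $0<\theta<\pi$, the point $v$ lies outside the closure of $H_\theta$. On this
interval $N$ equals $j$ near $0$ and $n-d-j$ near $\pi$. If $j\le k$, then
$$
n-d-j\ \ge\ (2k+1)-k\ =\ k+1.
$$
So there is a critical value $\theta\in(0,\pi)$ at which $N$ passes from $k$ to
$k+1$. The corresponding facet has level $k$, which proves (1).

For $-\pi<\theta<0$, the point $v$ lies in $H_\theta$. On this interval $N$
equals $j+1$ near $0$ and $n-d-j+1$ near $-\pi$. If $j\le k-1$, then the first
value is at most $k$ and the second is greater than $k$. The same argument now
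proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{tm:key}.}

Let $\mathcal B$ be the family of those $(d-1)$-element sets
$B\subset S\setminus\{v\}$ for which one of the two facets $(B\cup\{v\},H)$ has
level at most $k$. The levels of these two facets add up to $n-d\ge2k+1$, so they
cannot both be at most $k$. By Lemma \ref{lm:projection}, it follows that
$$
|\mathcal B|=E_k(S/v).
$$
By Lemma \ref{lm:rotation}(1), every $B\in\mathcal B$ is contained in the set $A$
of some facet $(A,H')$ counted by $b_k(S,v)$. A set $A$ has only $d$ subsets with
$d-1$ elements. Therefore $|\mathcal B|\le d\,b_k(S,v)$, which is the first
inequality.

For the second inequality, define $\mathcal B$ with $k-1$ in place of $k$. Then
$|\mathcal B|=E_{k-1}(S/v)$, and Lemma \ref{lm:rotation}(2) gives
$|\mathcal B|\le d\,a_k(S,v)$. \qed

\medskip

In view of Section \ref{subsec:from}, this also completes the proof of Theorem
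\ref{tm:main}.

\section{The case of equality}
\label{sec:equality}

We carry out the three steps listed in Section \ref{subsec:plan}. For $d=1$,
Theorem \ref{tm:equality} is immediate: every set of $n\ge2k+2$ points on a line
is a $k$-stable simplex and has $E_k=2(k+1)$. So we assume that $d\ge2$, and that
$S\subset\R^d$ is a set of $n\ge2k+d+1$ points in general position.

\subsection{The sets that attain the bound.}

\begin{lemma}\label{lm:two}
Let $W\subset\R^d$ be a set of $d+2$ points in general position. Then no point
lies in the interiors of three of the simplices $\conv(W\setminus\{v\})$,
$v\in W$.
\end{lemma}

\begin{proof}
Up to a factor, the set $W$ has a unique affine dependence
$(\lambda_w)_{w\in W}$, and all $\lambda_w$ are non-zero. The representations of
a point $p$ as an affine combination of $W$ form a line $\{\mu+t\lambda\}$. Those
with non-negative coefficients form a segment $I$ of this line, possibly empty.

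If $p$ is interior to $\conv(W\setminus\{v\})$, then some element of $I$ has
coefficient $0$ at $v$ and positive coefficients elsewhere. Since
$\lambda_v\ne0$, this element is an endpoint of $I$. Different points $v$ give
different endpoints, so there are at most two such $v$.
\end{proof}

\begin{prop}\label{pr:necessary}
If $E_k(S)=(d+1)\binom{k+d}{d}$, then $S$ is a $k$-stable simplex.
\end{prop}

\begin{proof}
We use induction on $k$. For $k=0$ the polytope $\conv S$ has $d+1$ facets, so it
is a simplex.

Let $k\ge1$. The vertex $v$ in Section \ref{subsec:from} was arbitrary, so
equality holds in \eqref{eq:del} for every vertex $v$ of $S$. By the induction
hypothesis, $S\setminus\{v\}$ is a $(k-1)$-stable simplex. Hence
$\conv(S\setminus T)$ is a simplex whenever $|T|\le k$ and $T$ contains a vertex
of $S$. If $T$ contains no vertex, then $\conv(S\setminus T)=\conv S$. It remains
to show that $\conv S$ is a simplex.

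Let $W$ be the set of vertices of $S$, and suppose that $|W|\ge d+2$. For
$v\in W$, all points of $W\setminus\{v\}$ are vertices of the simplex
$\conv(S\setminus\{v\})$. Therefore $|W|=d+2$ and
$$
\conv(S\setminus\{v\})=\conv(W\setminus\{v\})\quad\text{for all }v\in W.
$$
Since $n\ge2k+d+1\ge d+3$, there is a point $p\in S\setminus W$. It lies in each
of these $d+2$ simplices, and by general position it lies in their interiors.
This contradicts Lemma \ref{lm:two}.
\end{proof}

\subsection{The facets of a $k$-stable simplex.}

\begin{prop}\label{pr:sufficient}
If $S$ is a $k$-stable simplex, then $e_i(S)=(d+1)\binom{i+d-1}{d-1}$ for
$0\le i\le k$. In particular, $E_k(S)=(d+1)\binom{k+d}{d}$.
\end{prop}

\begin{proof}
Fix $j\le k$. We count the pairs formed by a $j$-element set $T\subset S$ and a
$0$-facet of $S\setminus T$. Every $T$ occurs in $d+1$ pairs. An $i$-facet
$(A,H)$ of $S$ is a $0$-facet of $S\setminus T$ if and only if $T$ contains
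$H\cap S$ and is disjoint from $A$. Hence
$$
\sum_{i=0}^{j}\binom{n-d-i}{j-i}\,e_i(S)=(d+1)\binom nj,
\qquad 0\le j\le k.
$$
This system is triangular with ones on the diagonal, so it determines
$e_0(S),\dots,e_k(S)$. The values in the statement solve it, because
$$
\sum_{i=0}^{j}\binom{n-d-i}{j-i}\binom{i+d-1}{d-1}=\binom nj.
$$
To check this identity, sort the $j$-element subsets of $\{1,\dots,n\}$ by the
value $d+i$ of the $d$-th smallest element of their complement.
\end{proof}

\subsection{The size of a $k$-stable simplex.}

\begin{prop}\label{pr:size}
If $S$ is a $k$-stable simplex with $n\ge2k+d+1$ points, then $n\ge(d+1)(k+1)$.
\end{prop}

\begin{proof}
Let $p_0,\dots,p_d$ be the vertices of $S$. For each $i$ we define distinct
points $p_i^0,\dots,p_i^k$ of $S$ recursively, starting from $p_i^0=p_i$. For
$1\le t\le k$, put
$$
T_i^t=\{p_i^0,\dots,p_i^{t-1}\},\qquad \Delta_i^t=\conv(S\setminus T_i^t).
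$$
The polytope $\Delta_i^t$ is a simplex, and the $d$ points $p_l$ with $l\ne i$
are among its vertices. Let $p_i^t$ be its remaining vertex. This point is
different from $p_0,\dots,p_d$, so it is interior to $\conv S$.

It suffices to show that the $(d+1)(k+1)$ points $p_i^t$ are all distinct.
Suppose that $q=p_i^s=p_j^t$ with $i\ne j$. Then $s,t\ge1$. The simplices
$\Delta_i^s$ and $\Delta_j^t$ are the cones from $q$ over two different facets of
$\conv S$, so their interiors are disjoint.

By general position, a point of $S$ outside
$\{p_0,\dots,p_d,q\}\cup T_i^s\cup T_j^t$ would be interior to both simplices.
Hence there is no such point. Since $p_i\in T_i^s$ and $p_j\in T_j^t$, we get
$$
n\ \le\ (d+2)+(s-1)+(t-1)\ \le\ 2k+d,
$$
contrary to the assumption.
\end{proof}

For the converse we place points near $d+1$ rays, as in the extremal examples of
\cite{AGOR09}.

\begin{prop}\label{pr:example}
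For every $n\ge(d+1)(k+1)$ there is a $k$-stable simplex with $n$ points in
general position in $\R^d$.
\end{prop}

\begin{proof}
Let $u_0,\dots,u_d$ be the vertices of a simplex that has the origin in its
interior. Take the points $tu_i$ for $0\le i\le d$ and $t=1,\dots,k+1$, and put
the remaining $n-(d+1)(k+1)$ points at the origin.

If at most $k$ points are removed, then each of the $d+1$ open rays still carries
a point. The outermost remaining points of the rays span a simplex, and this
simplex contains all other remaining points in its interior. These are finitely
many open conditions, so they survive a small perturbation into general position.
\end{proof}

Propositions \ref{pr:necessary}--\ref{pr:example} together prove Theorem
\ref{tm:equality}.

\section{Two consequences}
\label{sec:consequences}

\subsection{The number of facets on one level.}

In the plane one has $e_k(S)\ge2k+3$ for $n\ge2k+3$, see \cite{LVWW}. The two
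inequalities of Theorem \ref{tm:key} extend this bound to all dimensions. We do
not claim that the extension is sharp for $d\ge3$.

\begin{cor}
Let $S\subset\R^d$ be a set of $n\ge2k+d+1$ points in general position. Then
$$
e_k(S)\ \ge\ \binom{k+d}{d-1}+\binom{k+d-1}{d-1}.
$$
\end{cor}

\begin{proof}
For $d=1$ both sides equal $2$. Let $d\ge2$, and let $v$ be a vertex of $S$. By
Lemma \ref{lm:projection},
$$
e_k(S)=e_k(S/v)+b_k(S,v)+a_k(S,v).
$$
Induction on $d$ gives
$e_k(S/v)\ge\binom{k+d-1}{d-2}+\binom{k+d-2}{d-2}$. Theorem \ref{tm:key},
combined with Theorem \ref{tm:main} for $S/v$, gives
$$
b_k(S,v)\ge\binom{k+d-1}{d-1},\qquad a_k(S,v)\ge\binom{k+d-2}{d-1}.
$$
Adding the three estimates yields the claim.
\end{proof}

\subsection{Random hyperplanes.}

\begin{cor}
Let $\mu$ be a probability measure on $\R^d$ that vanishes on every hyperplane.
Take the hyperplane through $d$ independent $\mu$-distributed points, and let $Y$
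be the smaller of the measures of its two sides. Then
$$
\mathbb P(Y\le y)\ \ge\ (d+1)\,y^d\qquad\text{for }0\le y<\tfrac12 .
$$
\end{cor}

\begin{proof}
Let $S_n$ consist of $n$ independent $\mu$-distributed points; almost surely it
is in general position. Put $k=\lfloor yn\rfloor$, so that $n\ge2k+d+1$ for large
$n$. Let $q_n$ be the probability that the hyperplane through the first $d$
points has at most $k$ points of $S_n$ on one of its open sides. For large $n$
this cannot happen on both sides, so the expectation of $E_k(S_n)$ equals
$\binom nd q_n$. By Theorem \ref{tm:main},
$$
\liminf_{n\to\infty}q_n\ \ge\
\lim_{n\to\infty}(d+1)\binom{k+d}{d}\Big/\binom nd\ =\ (d+1)\,y^d .
$$
On the other hand, condition on the first $d$ points. If $Y>y$, then the
conditional probability of the above event tends to $0$ by the law of large
numbers. Dominated convergence gives $\limsup q_n\le\mathbb P(Y\le y)$.
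\end{proof}

\appendix

\section{A point set without a simplicial half-net}

\begin{defi}
A \emph{simplicial half-net} of a set $S$ of $n$ points in $\R^d$ is a set of
$d+1$ vertices of $S$ such that every closed half-space containing more than
$n/2$ points of $S$ contains one of these vertices.
\end{defi}

The following statement was proved for $d=2$ in \cite{AGOR09} and proposed there
for all $d$.

\begin{conj}\label{cj:net}
Every finite set in general position in $\R^d$ has a simplicial half-net.
\end{conj}

Let $u_1,u_2,u_3$ be the standard basis of $\R^3$, and let $O$ be the set of the
six points $\pm5u_i$. The three points
$$
c_1=(2,-1,-1),\qquad c_2=(-1,2,-1),\qquad c_3=(-1,-1,2)
$$
lie in the interior of the octahedron $\conv O$.

\begin{lemma}\label{lm:forms}
For every $4$-element set $Q\subset O$ there is a linear form $\xi$ such that
$\xi\le0$ on $Q$ and $\xi\ge1$ at two of the points $c_1,c_2,c_3$.
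\end{lemma}

\begin{proof}
The set $Q$ contains a pair of opposite vertices. The configuration is invariant
under permutations of the coordinates, so we may assume that this pair is
$\pm5u_3$. Up to exchanging the first two coordinates, the other two points of
$Q$ appear in the following table.
$$
\begin{array}{c|c|c}
Q\setminus\{\pm5u_3\} & \xi & (\xi(c_1),\xi(c_2),\xi(c_3))\\ \hline
5u_1,\ -5u_1 & -x_2 & (1,-2,1)\\
-5u_1,\ -5u_2 & x_1+x_2 & (1,1,-2)\\
-5u_1,\ 5u_2 & x_1-2x_2 & (4,-5,1)\\
5u_1,\ 5u_2 & -3x_1-x_2 & (-5,1,4)
\end{array}
$$
In each row the form $\xi$ has the required properties.
\end{proof}

\begin{prop}
There is a set of $27$ points in general position in $\R^3$ that has no
simplicial half-net. Thus Conjecture \ref{cj:net} fails for $d=3$.
\end{prop}

\begin{proof}
Let $S$ be a set in general position formed by one point near each point of $O$
and seven points near each $c_i$. If the perturbation is small enough, then the
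vertices of $S$ are the six points near $O$.

Take any four of these vertices, and let $\xi$ be the form given by Lemma
\ref{lm:forms} for the corresponding subset of $O$. For a small enough
perturbation, the half-space $\{\xi\ge\frac12\}$ contains none of the four
vertices. But it contains at least $14$ of the $27$ points of $S$.
\end{proof}

\end{document}
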